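\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mmm}{\mathfrak{m}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\vol}{Vol}

\title{Milnor number, face discriminants and the converse of Kushnirenko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Milnor number of a power series, over an algebraically closed field of any characteristic, equals Kushnirenko's Newton number if and only if an integer constant times the product of the discriminants of certain faces of the Newton polyhedron is non-zero. The faces that occur are described combinatorially. This sharpens Mondal's characterization of the minimal Milnor number by partial non-degeneracy. We also settle the conjecture that in characteristic zero partial non-degeneracy is equivalent to Wall's inner Newton non-degeneracy. It is true in at most four variables and false in five or more, and the counterexamples remain inner degenerate in every system of coordinates.
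\end{abstract}

\maketitle

\section{Introduction}

Kushnirenko \cite{Kou76} proved that the Milnor number $\mu(f)$ of a power series $f$ in $n$ variables is at least its \emph{Newton number} $\nu(f)$, an alternating sum of volumes. He showed that equality holds if $f$ is convenient and Newton non-degenerate, and noticed that the converse is false. Wall \cite{Wal99} introduced a weaker sufficient condition, now called \emph{inner Newton non-degeneracy} \cite{BGM12}. Greuel and Nguyen \cite{GN12} proved that for $n=2$ Wall's condition is also necessary, in every characteristic.

For arbitrary $n$, Mondal \cite{Mon16,Mon21} proved that in characteristic zero the Milnor number takes its minimal value $\nu(f)$ if and only if $f$ is \emph{partially non-degenerate}. This is a condition on the initial forms of the partial derivatives of $f$, restricted to all coordinate subspaces. In characteristic $p>0$ it does not imply $\mu(f)=\nu(f)$, as $x^p+x^{p+1}$ shows. His theorem leaves two questions.
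\begin{enumerate}
\item[(i)] Partial non-degeneracy refers to terms of $f$ above the Newton diagram. What does $\mu(f)=\nu(f)$ say about the face polynomials of $f$ itself, and which of Kushnirenko's conditions are really needed?
\item[(ii)] Is partial non-degeneracy equivalent to inner Newton non-degeneracy in characteristic zero? Mondal \cite[Chapter XII]{Mon21} proved this for $n\le 3$. The general case is stated as a conjecture by Stevens \cite[Section 1]{Ste21}; see also \cite{BS23}.
\end{enumerate}
We answer both questions.

\subsection{Main results}

\subsubsection{The equation of the exceptional locus}
Each compact face $\Delta$ of a convenient Newton polyhedron $P$ has a discriminant $D_\Delta$ in the sense of Gelfand, Kapranov and Zelevinsky. We single out certain faces, called \emph{essential}, by a dimension count on the lattice points of nearby faces (Definition \ref{essential}).

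\begin{thm}[Theorem \ref{disc-thm}]\label{intro-disc}
There is a positive integer $N_P$ such that, for every algebraically closed field $\kk$ and every power series $f$ over $\kk$ supported in $P$,
\[
\mu(f)=\nu(P)\quad\Longleftrightarrow\quad N_P\prod_{\Delta\ \mathrm{essential}}D_\Delta(f_\Delta)\neq0\ \text{ in }\kk .
\]
In characteristic zero no non-constant factor can be omitted.
\end{thm}

The polyhedron $P$ need not be the Newton polyhedron of $f$, so the theorem also decides whether $\mu(f)=\nu(f)<\infty$ for non-convenient $f$ (Remark \ref{nonconvenient}). Theorem \ref{principal-thm} gives an equivalent criterion which involves neither discriminants nor $N_P$.

\subsubsection{Inner Newton non-degeneracy}

\begin{thm}[Proposition \ref{inner-sufficient}, Theorems \ref{low-thm} and \ref{high-thm}]\label{intro-inner}
In characteristic zero, partial non-degeneracy is equivalent to inner Newton non-degeneracy if and only if $n\le4$. More precisely, the following hold in every characteristic $p\ge0$.
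\begin{enumerate}
\item If $f$ is inner Newton non-degenerate, then $\mu(f)=\nu(f)<\infty$.
\item The converse holds for $n\le3$. It holds for $n=4$ if, in the case $p>0$, the terms of $f$ that are powers of some $x_i^p$ are first deleted.
\item For each $n\ge5$ there is a convenient polynomial $f$ with $\mu(f)=\nu(f)$ which is not inner Newton non-degenerate in any system of formal coordinates.
\end{enumerate}
\end{thm}

Assertion (1) is known in characteristic zero \cite{Wal99,Mon21}. For $p>0$ it is stated in \cite{BGM12}, but Stevens \cite[Section 2]{Ste21} points out that the proof given there is incomplete, so we include one.

\subsection{Idea of the proofs, and related work}
We apply Mondal's theorem on intersection multiplicities, replacing the Newton polyhedra of the derivatives of $f$ by the rational polyhedra $(P-e_i)\cap\rr^n_{\ge0}$. Their compact faces are translates of pieces of the Newton diagram, so the resulting criterion involves only the principal part of $f$. This first step is close to \cite{Mon16}, and to Bivi\`a-Ausina's description of the Newton number by mixed multiplicities \cite{Biv09}.

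Next we show that the locus $\{\mu>\nu\}$ has pure codimension one, even over $\zz$. Over $\cc$ it is therefore a union of discriminants, and the main work is to decide which ones occur. One direction uses Bernstein's deformation method \cite{Ber75}, through Mondal's theorem. The other uses Euler's identity and Bertini's theorem along an arc. The product in Theorem \ref{intro-disc} is a local relative of the regular $A$-determinant of \cite[Chapter 11]{GKZ94}. A vertex is essential exactly when deleting it from $P\cap\zz^n$ raises the Newton number, which is the subject of Arnold's monotonicity problem \cite{BKW19,Sel20}.

Wall's condition turns out to be necessary along faces contained in coordinate subspaces of codimension at most two. In codimension three, two partial derivatives can depend on a single transversal direction, and then generically they have no common zero. The same mechanism underlies the $B_2$-facets of \cite{ELT22}, which Selyanin \cite{Sel20} used in the study of Arnold's problem.

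\subsection{Organization}
Section \ref{examples} contains examples, and Section \ref{notation} fixes notation and recalls the results we use. The theorems are stated in Section \ref{statements} and proved in Sections \ref{disc-proof}--\ref{high-proof}. Appendix \ref{appendix} proves the codimension one statement.

\section{Examples of obstacles to a converse}\label{examples}

\begin{example}\label{main-example}
Over $\cc$, and for all but finitely many $\lambda$, let
\[
f=(x_1^3+x_2^3)^2+x_1^4yz_2+y^3(z_1^3+z_2^3)+x_1^5z_1+z_1^6+\lambda z_2^6+y^7 .
\]
The projectivized tangent cone of $f$ has a single singular point, of Milnor number $100$, at which $y^7\ne0$. So $f$ is superisolated in the sense of Luengo \cite{Lue87}, and $\mu(f)=5^5+100=3225$. This is also the Newton number, so $f$ is partially non-degenerate.

The two facets of the Newton diagram meet in an inner face, with face polynomial
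\[
(x_1^3+x_2^3)^2+x_1^4yz_2+y^3(z_1^3+z_2^3).
\]
It has the critical point $(x_1,x_2,y,z_1,z_2)=(1,-1,0,0,0)$, which Wall's condition forbids. In Section \ref{high-proof} we verify these claims and show that no other choice of diagram or coordinates helps.
\end{example}

\begin{example}\label{morse-example}
The Morse function $f=y(z+u)+xu$ is inner Newton non-degenerate with respect to $\{|\alpha|\ge2\}$. Let $P$ be the Newton polyhedron of $f+x^3+y^4+z^2+u^2$. Both polyhedra have Newton number $1$. The weights $(4,3,9,9)$ for $(x,y,z,u)$ select an inner face of $P$ which meets the $x$-axis, and on which $f$ reduces to $y(z+u)$. This polynomial is critical along the $x$-axis. So in four variables Wall's condition depends on the diagram even when the Newton number is fixed, contrary to another conjecture in \cite[Section 1.3]{Ste21}.
\end{example}

\begin{example}
For $n=3$ and $P=\{|\alpha|\ge2\}$ only the facet is essential. Its discriminant is primitive over $\zz$, but in characteristic two there is no Morse function of three variables. So the constant $N_P$ cannot be dropped.
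\end{example}

\section{Notations, conventions and known results}\label{notation}

The field $\kk$ is algebraically closed of characteristic $p\ge0$, and $T=(\kk^*)^n$. The series $f\in\kk[[x_1,\dots,x_n]]$ always has order at least two. We write $\partial_i=\partial/\partial x_i$ and $[g_1,\dots,g_n]_0=\dim_\kk\kk[[x]]/(g_1,\dots,g_n)$, so that $\mu(f)=[\partial_1f,\dots,\partial_nf]_0$. A \emph{critical point} is a common zero of all partial derivatives.

For $I\subseteq[n]=\{1,\dots,n\}$, we denote by $\rr^I$ and $\kk^I$ the coordinate subspaces, by $(\kk^*)^I$ the torus of $\kk^I$, and by $\pi_I$ the projection onto $\kk^I$. The unit vectors are $e_i$, and $|\alpha|=\sum\alpha_i$. For $E\subseteq\rr^n$, $g_E$ is the sum of the terms of $g$ with exponents in $E$, and $\dim E$ is the dimension of the affine hull of $E$.

\begin{defn}
A \emph{$C$-polyhedron} is a convex rational polyhedron $R\subset\rr^n_{\ge0}$ such that $0\notin R$, $R+\rr^n_{\ge0}=R$, and $\rr^n_{\ge0}\setminus R$ is bounded. It is \emph{convenient} if its vertices are integral and $|\alpha|\ge2$ on it. The letter $P$ always denotes a convenient polyhedron.

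A \emph{weight} is an element $v\in\qq^n_{>0}$, regarded as a linear function. Its minimum on $R$ is $v(R)$, attained on the compact face $R^v$. The union of the compact faces is the \emph{diagram} of $R$. For a compact face $\Delta$ we put $I(\Delta)=\{i:\alpha_i>0\text{ for some }\alpha\in\Delta\}$. The face is \emph{inner} if $I(\Delta)=[n]$. Finally, $T_\Delta\subseteq T$ is the subtorus whose cocharacters are the integral linear functions constant on $\Delta$.
\end{defn}

The critical points of $f_\Delta$ in $T$ form a union of cosets of $T_\Delta$.

\begin{rem}[Lowering a weight]\label{lowering}
Suppose $i\notin I(R^v)$, and decrease $v_i$ for as long as $v(R)$ stays constant. Since $R$ meets the $i$-th axis, this stops at a weight $w$. It satisfies $w_i<v_i$, $R^w\supseteq R^v$ and $i\in I(R^w)$.
\end{rem}

\begin{defn}
The \emph{Newton number} of $P$ is
\[
\nu(P)=\sum_{I\subseteq[n]}(-1)^{n-|I|}\,|I|!\,\vol_{|I|}(\rr^I_{\ge0}\setminus P),
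\]
where the term with $I=\emptyset$ is $(-1)^n$. We let $\nu(f)$ be the supremum of $\nu(P)$ over all convenient $P\supseteq\supp(f)$. Since $\nu$ is monotone (Theorem \ref{principal-thm}), this agrees with the usual definition.
\end{defn}

\begin{defn}
The series $f$ is
\begin{itemize}
\item \emph{Newton non-degenerate} if none of its initial forms, with respect to any weight, has a critical point in $T$;
\item \emph{inner Newton non-degenerate with respect to} a $C$-polyhedron $R\supseteq\supp(f)$ if, for every inner face $\Delta$ of $R$ and every $I$ with $\Delta\cap\rr^I\ne\emptyset$, the polynomial $f_\Delta$ has no critical point in $(\kk^*)^I$;
\item \emph{inner Newton non-degenerate} if this holds for some $R$;
\item \emph{partially non-degenerate} if, for every non-empty $I$ and every weight, the initial forms of $(\partial_1f)|_{\kk^I},\dots,(\partial_nf)|_{\kk^I}$ have no common zero in $T$.
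\end{itemize}
\end{defn}

As recalled above, for $p=0$ partial non-degeneracy is equivalent to $\mu(f)=\nu(f)<\infty$; see \cite[Theorem XII.3]{Mon21} and \cite[Section 1]{Ste21}. We use three further results.

\begin{thm}[\cite{Kou76}]\label{kush}
Over $\cc$, a generic $f$ with Newton polyhedron $P$ is Newton non-degenerate and satisfies $\mu(f)=\nu(P)$.
\end{thm}

\begin{thm}[{\cite[Chapter IX]{Mon21}}]\label{mondal}
Let $g_1,\dots,g_n$ be power series supported in $C$-polyhedra $R_1,\dots,R_n$. Then $[g_1,\dots,g_n]_0\ge[R_1,\dots,R_n]_0$. Equality holds if and only if, for every weight $v$, the polynomials $(g_i)_{R_i^v}$ have no common zero in $T$.
\end{thm}

Here $[R_1,\dots,R_n]_0$ is the mixed covolume, that is, the polarization of $n!\vol_n(\rr^n_{\ge0}\setminus R)$. We need only that it is independent of $\kk$ and homogeneous of degree $n$ under simultaneous dilation. Mondal also imposes the condition on all coordinate subspaces. For $C$-polyhedra this follows by giving the remaining variables large weights. He treats integral polyhedra, and the rational case follows by passing to $g_i^r$ and $rR_i$.

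\begin{thm}[\cite{Ber75,Kho16}; see also {\cite[Section 6]{Mon16}}]\label{solvable}
Let $B_j$, $j\in J$, be non-empty finite sets of characters of a torus. If $\dim\sum_{j\in S}B_j\ge|S|$ for all $S\subseteq J$, then generic Laurent polynomials supported at the $B_j$ have a common zero. Otherwise generic ones have none.
\end{thm}

\section{Milnor number}\label{statements}

\subsection{A criterion in terms of the principal part}

\begin{defn}
Let $\partial_iP=(P-e_i)\cap\rr^n_{\ge0}$, which is a $C$-polyhedron. For a weight $v$, let $F_i(v)=(\partial_iP)^v+e_i$. This is the set on which $v$ attains its minimum over $P\cap\{\alpha_i\ge1\}$. For $f$ supported in $P$, put $\partial_{i,v}f=\partial_i(f_{F_i(v)})$.
\end{defn}

\begin{lemma}\label{faces}
Let $\Delta=P^v$.
\begin{enumerate}
\item If $i\in I(\Delta)$, then $F_i(v)=\Delta\cap\{\alpha_i\ge1\}$ and $\partial_{i,v}f=\partial_if_\Delta$.
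\item Let $w$ be a weight obtained from $v$ by strictly decreasing $v_i$. Suppose that $P^w$ has a point with $\alpha_i=0$ and a point with $\alpha_i>0$. Then $F_i(v)=P^w\cap\{\alpha_i=1\}$.
\end{enumerate}
In particular, every $F_i(v)$ lies in the diagram of $P$.
\end{lemma}

\begin{proof}
The vertices of $P$ are integral, so a compact face containing a point with $\alpha_i>0$ contains one with $\alpha_i\ge1$. This gives (1), and shows that the set in (2) is non-empty. On $P\cap\{\alpha_i\ge1\}$ we have $v(\alpha)=w(\alpha)+(v_i-w_i)\alpha_i\ge w(P)+v_i-w_i$, with equality exactly on that set. The last assertion follows from Remark \ref{lowering}.
\end{proof}

\begin{thm}\label{principal-thm}
We have $\nu(P)=[\partial_1P,\dots,\partial_nP]_0$. Every $f$ supported in $P$ satisfies $\mu(f)\ge\nu(P)$, and equality holds if and only if
\begin{equation}\label{star}
\text{for every weight $v$, the polynomials $\partial_{1,v}f,\dots,\partial_{n,v}f$ have no common zero in $T$.}\tag{$*$}
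\end{equation}
This condition involves only the terms of $f$ on the diagram of $P$. Moreover, $\nu(P')\ge\nu(P)\ge1$ for every convenient $P'\subseteq P$.
\end{thm}

\begin{proof}
By Theorem \ref{mondal}, $\mu(f)\ge[\partial_1P,\dots,\partial_nP]_0$, with equality if and only if \eqref{star} holds. By Lemma \ref{faces}(1), a common zero of the $\partial_{i,v}f$ is a critical point of $f_{P^v}$. So \eqref{star} holds for the series over $\cc$ in Theorem \ref{kush}. This proves the identity for $\nu(P)$, which does not involve the field. For the last assertion, take such series for $P'$ and for $P$.
\end{proof}

\begin{rem}\label{nonconvenient}
It follows that $\mu(f)=\nu(f)<\infty$ if and only if $\mu(f)=\nu(P)$ for some convenient $P\supseteq\supp(f)$. The same equality then holds for every smaller convenient polyhedron containing $\supp(f)$. In particular it holds for the one generated by $\supp(f)$ and $Ne_1,\dots,Ne_n$, for all large $N$.
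\end{rem}

\subsection{Essential faces and their discriminants}

\begin{defn}\label{essential}
Let $\Delta$ be a compact face of $P$, and $J=[n]\setminus I(\Delta)$. Sets $B_j\subset\rr^n$, $j\in J$, are \emph{independent modulo $\Delta$} if
\[
\dim\Big(\Delta+\sum_{j\in S}B_j\Big)\ge\dim\Delta+|S|
\]
for every $S\subseteq J$ such that the $B_j$, $j\in S$, are all non-empty. The face $\Delta$ is \emph{essential} if there is a weight $v$ with $P^v=\Delta$ for which the sets $F_j(v)\cap\zz^n$, $j\in J$, are independent modulo $\Delta$.
\end{defn}

Only finitely many tuples $(P^v,F_1(v),\dots,F_n(v))$ occur, so this is a finite test. Inner faces are always essential.

\begin{defn}[{\cite[Chapter 9]{GKZ94}}]
Among the complex polynomials supported in $\Delta$, let $\nabla_\Delta$ be the closure of the set of those with a critical point in $(\cc^*)^n$. It is a proper irreducible subvariety defined over $\qq$. If it is a hypersurface, the \emph{discriminant} $D_\Delta$ is its irreducible equation over $\zz$, with coprime coefficients. Otherwise $D_\Delta=1$.
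\end{defn}

\begin{thm}[Converse of Kushnirenko's theorem]\label{disc-thm}
There is a positive integer $N_P$ such that, for all $\kk$ and all $f$ supported in $P$, we have $\mu(f)=\nu(P)$ if and only if $N_P\prod_{\Delta\ \mathrm{essential}}D_\Delta(f_\Delta)\ne0$ in $\kk$. Over $\cc$, the non-constant $D_\Delta$ are irreducible and pairwise non-proportional.
\end{thm}

\begin{proof}
See Section \ref{disc-proof}.
\end{proof}

\begin{example}[Example \ref{main-example} continued]
Let $\Delta$ be the edge in the $(x_1,x_2)$-plane, and let $P^v=\Delta$. The lattice points of the set $F_i(v)$ belonging to the variable $z_j$ are the exponents of the monomials $x^\alpha z_j$ of degree $6$, or of the monomials $x^\alpha yz_j$ of degree $6$, or of both. Modulo $\Delta$, the sets for $z_1$ and $z_2$ together span at most one direction. So $\Delta$ is not essential, and the double roots of $(x_1^3+x_2^3)^2$ are harmless.
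\end{example}

\subsection{Relation with inner Newton non-degeneracy}

\begin{lemma}\label{compare}
Let $f$ be supported in a $C$-polyhedron $R$, let $v$ be a weight, and let $q\in T$.
\begin{enumerate}
\item Let $w\le v$ be a weight, $I=\{j:w_j=v_j\}$ and $\Delta=R^w$. Suppose $(\partial_if_\Delta)(\pi_I(q))\ne0$. Then the $v$-initial form of $\partial_if$ has weight $w(R)-w_i$ and does not vanish at $q$. If $\supp(f)\subseteq P\subseteq R$, this initial form is $\partial_{i,v}f$.
\item If $f$ is inner Newton non-degenerate with respect to $R$, then there are $w$ and $i$ as in \textup{(1)} with $\Delta$ inner.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\gamma\ge0$ and $\gamma+e_i\in R$, then $v(\gamma)\ge w(\gamma)\ge w(R)-w_i$. Both are equalities if and only if $\gamma\in\rr^I$ and $\gamma+e_i\in\Delta$. The terms of $\partial_if$ with such exponents add up to $(\partial_if_\Delta)|_{\kk^I}$, which is non-zero at $q$. Both assertions follow.

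(2) Repeated use of Remark \ref{lowering} gives $w\le v$ such that $w(R)=v(R)$ and $\Delta=R^w$ is inner and contains $R^v$. Since $w=v$ on $R^v$, we have $R^v\subseteq\Delta\cap\rr^I$. Hence $\pi_I(q)$ is not a critical point of $f_\Delta$.
\end{proof}

\begin{prop}\label{inner-sufficient}
If $f$ is inner Newton non-degenerate, then $\mu(f)=\nu(f)<\infty$.
\end{prop}

\begin{proof}
Choose a convenient $P$ with $\supp(f)\subseteq P\subseteq R$. By Lemma \ref{compare}, condition \eqref{star} holds.
\end{proof}

\begin{thm}\label{low-thm}
Assume $\mu(f)=\nu(f)<\infty$. If $n\le3$, then $f$ is inner Newton non-degenerate. The same holds for $n=4$, provided that $p=0$ or that the terms $x_i^{pr}$, $r\ge1$, are deleted from $f$.
\end{thm}

\begin{proof}
See Section \ref{low-proof}.
\end{proof}

\begin{thm}\label{high-thm}
For every $\kk$ and every $n\ge5$ there is a polynomial $f$ with convenient Newton polyhedron and $\mu(f)=\nu(f)$ which has the following property. No product of $f$ with a unit is inner Newton non-degenerate, or Newton non-degenerate, in any system of formal coordinates.
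\end{thm}

\begin{proof}
See Section \ref{high-proof}.
\end{proof}

We leave two points open, both in positive characteristic.

\begin{problem}
Is the deletion of the terms $x_i^{pr}$ in Theorem \ref{low-thm} necessary? Can the primes dividing $N_P$ be read off from the individual faces of $P$? For these primes our results say only that $\mu(f)>\nu(P)$ for all $f$.
\end{problem}

\section{Proof of the discriminant criterion}\label{disc-proof}

\subsection{Essential faces raise the Milnor number}
The following lemma holds over every $\kk$. The case $r>1$ is needed in Section \ref{low-proof}.

\begin{lemma}\label{raise}
Let $\Delta=P^v$ and $J=[n]\setminus I(\Delta)$. Suppose that, for some integer $r\ge1$, the sets $B_j=F_j(v)\cap\frac1r\zz^n$, $j\in J$, are independent modulo $\Delta$. If $f$ is supported in $P$ and $f_\Delta$ has a critical point $q\in T$, then $\mu(f)>\nu(P)$.
\end{lemma}

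\begin{proof}
Put $R_i=r\,\partial_iP$. For $j\in J$, the lattice points of $R_j^v$ form the set $r(B_j-e_j)$. Let $g_j$ be the sum of $(\partial_jf)^r$ and a generic polynomial supported at this set. For $i\in I(\Delta)$, let $g_i=(\partial_if)^r$. By upper semicontinuity, $r^n\mu(f)\ge[g_1,\dots,g_n]_0$.

For $i\in I(\Delta)$, the polynomial $(g_i)_{R_i^v}=(\partial_if_\Delta)^r$ vanishes on $qT_\Delta$. For $j\in J$, the polynomial $(g_j)_{R_j^v}$ is zero if $B_j$ is empty. Otherwise it restricts on $qT_\Delta$ to a generic Laurent polynomial, supported at the image of $r(B_j-e_j)$ in the character lattice of $T_\Delta$. By Theorem \ref{solvable}, all these polynomials have a common zero. Theorem \ref{mondal} now gives $[g_1,\dots,g_n]_0>r^n\nu(P)$.
\end{proof}

\subsection{The other discriminants do not occur}
In this subsection $\kk=\cc$. Fix an integer $M$ which exceeds $|\alpha|$ on the diagram of $P$, and let $A=\{\alpha\in P\cap\zz^n:|\alpha|\le M\}$. Fix a face $\Delta$ such that $\nabla_\Delta$ is a hypersurface.

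We recall two standard facts. First, the pairs $(g,q)$, where $g$ is supported in $\Delta$ and $q\in T$ is a critical point of $g$, form a vector bundle over $T$ of rank $|\Delta\cap\zz^n|-\dim\Delta-1$. So the critical locus in $T$ of a generic $g\in\nabla_\Delta$ has dimension $n-\dim\Delta=\dim T_\Delta$. Second, the tangent hyperplane to $\nabla_\Delta$ at such a $g$ is $\{h:h(q)=0\}$, by biduality \cite[Chapter 1]{GKZ94}. Hence $D_\Delta$ involves every coefficient indexed by $\Delta\cap\zz^n$. In particular, different faces have non-proportional non-constant discriminants.

Choose $f$ supported in $A$ by taking $f_\Delta$ generic in $\nabla_\Delta$, and then taking the other coefficients generic. By the facts above and Bertini's theorem, we may assume the following.
\begin{enumerate}
\item[(a)] The critical points of $f_\Delta$ in $T$ form finitely many cosets of $T_\Delta$.
\item[(b)] For every compact face $\Delta'\ne\Delta$, the polynomial $f_{\Delta'}$ has no critical point in $T$.
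\item[(c)] For every non-empty $E\subseteq A\setminus\Delta$, the restriction of $f_E$ to each coset in (a) has no point at which both it and its differential vanish.
\end{enumerate}
Write $\theta g=(x_1\partial_1g,\dots,x_n\partial_ng)$. An \emph{arc} will mean an $n$-tuple $x(t)$ of non-zero elements of $t\,\cc[[t]]$.

\begin{lemma}\label{arc}
Let $P'$ be a face of $P$, possibly unbounded or equal to $P$, such that $E=A\cap P'$ is not contained in $\Delta$. Let $x(t)$ be an arc with vector of orders $v$, and let $c$ be the minimum of $v$ on $E\setminus\Delta$. Then some coordinate of $(\theta f_E)(x(t))$ has order at most $c$.
\end{lemma}

\begin{proof}
Suppose not. Let $q\in T$ be the vector of leading coefficients of $x(t)$. The minimum $c_0\le c$ of $v$ on $P'$ is attained on a compact face $\Delta'$ of $P$. The coefficient of $t^{c_0}$ in $(\theta f_E)(x(t))$ is $(\theta f_{\Delta'})(q)$, so this vector is zero. By (b), $\Delta'=\Delta$. Consequently $0<c_0<c$.

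Let $h$ be the sum of the terms of $f_E$ of weight $c$, and let $\xi=-(\theta h)(q)$. Then
\[
(\theta f_\Delta)(x(t))=\xi t^c+O(t^{c+1}).
\]
In particular $\xi$ lies in the complex linear span of $\Delta$. Euler's identity and the chain rule give, respectively,
\[
c_0f_\Delta(x(t))=v(\xi)t^c+O(t^{c+1}),\qquad t\frac{d}{dt}f_\Delta(x(t))=v(\xi)t^c+O(t^{c+1}).
\]
Since $c\ne c_0$, it follows that $v(\xi)=0$. So $\xi$ is a linear combination of points of $\Delta$ whose coefficients add up to zero. Therefore every linear function constant on $\Delta$ vanishes on $\xi$. This says that the differential of $h|_{qT_\Delta}$ vanishes at $q$. Also $c\,h(q)=-v(\xi)=0$. This contradicts (c).
\end{proof}

\begin{prop}\label{only-essential}
If $\mu(f)>\nu(P)$ for this $f$, then $\Delta$ is essential.
\end{prop}

\begin{proof}
Let $J=[n]\setminus I(\Delta)$. For $j\in J$, choose a generic polynomial $g_j$ supported at $A\cap\{\alpha_j\ge1\}$. Put
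\[
H^s_i=x_i\partial_if\quad(i\in I(\Delta)),\qquad H^s_j=(1-s)x_j\partial_jf+sg_j\quad(j\in J).
\]
For every $i$, the polynomial $H^s_i/x_i$ is supported in $\partial_iP$. Moreover, $H_i^s-x_i\partial_if$ is $s$ times a polynomial supported in $A\setminus\Delta$. So Lemma \ref{arc} implies:
\begin{equation}\label{dagger}
\parbox{.82\textwidth}{for $E$ as in Lemma \ref{arc}, there are no arc $x(t)$ and $s(t)\in t\,\cc[[t]]$ such that $(H_i^{s(t)})_E(x(t))=0$ for all $i$.}\tag{$\dagger$}
\end{equation}

\emph{Step 1: the multiplicity at the origin is constant for small $s$.} We claim that near $(x,s)=(0,0)$ the common zero set of the $H^s_i/x_i$ is the $s$-axis. Otherwise it contains a branch $(x(t),s(t))$ through $(0,0)$ with $x(t)\not\equiv0$. Let $I'$ be the set of indices of the non-zero coordinates of $x(t)$, and let $E=A\cap\rr^{I'}$. This set contains some $Me_i$, so it is not contained in $\Delta$. Replacing the zero coordinates of $x(t)$ by $t$ gives a contradiction to \eqref{dagger}. By conservation of number, for all small $s$,
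\[
[H^s_1/x_1,\dots,H^s_n/x_n]_0=\mu(f)>\nu(P).
\]

\emph{Step 2: the degeneracy occurs at $\Delta$.} By Theorem \ref{mondal}, there is a weight $v$ such that the polynomials $(H_i^s)_{F_i(v)}$ have a common zero in $T$ for infinitely many $s$. Their zero set in $T\times\cc$ then contains a curve which dominates the $s$-line. A place of this curve over $s=0$ gives a solution $(x(t),s(t))$ in Laurent series, with $s(0)=0$ and all $x_i(t)\ne0$. The equations are $v$-homogeneous. So we may multiply each $x_i(t)$ by $t^{Nv_i}$, for a suitable large $N$, and assume that $x(t)$ is an arc.

Take $E=A\cap P^v$. By Lemma \ref{faces}(1), $(H^s_i)_E$ equals $(H^s_i)_{F_i(v)}$ for $i\in I(P^v)$, and it is zero for the other $i$. Thus \eqref{dagger} forces $P^v\subseteq\Delta$. The equations with $i\in I(P^v)\subseteq I(\Delta)$ now say that $f_{P^v}$ has a critical point in $T$. By (b), $P^v=\Delta$.

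\emph{Step 3: independence.} For infinitely many $s$, the polynomials $(H_j^s)_{F_j(v)}$, $j\in J$, have a common zero on one of the finitely many cosets in (a). Suppose that the sets $F_j(v)\cap\zz^n$ are not independent modulo $\Delta$. By Theorem \ref{solvable}, the tuples with these supports which have such a zero lie in a proper closed set. There are finitely many such closed sets as $v$ varies, and we may assume that the generic $g_j$ avoid all of them. So the tuple lies outside the closed set for $s=1$, and hence for all but finitely many $s$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{disc-thm}}
By Lemma \ref{purity}, for each large $M$ there is a non-zero polynomial $D$ over $\zz[1/M]$, in the coefficients on the diagram, whose vanishing is equivalent to $\mu(f)>\nu(P)$ whenever $M\ne0$ in $\kk$.

Over $\cc$, the set $\{D=0\}$ lies in $\bigcup_\Delta\nabla_\Delta$, by \eqref{star} and Lemma \ref{faces}(1). So each of its components is one of the hypersurfaces $\{D_\Delta=0\}$. By Proposition \ref{only-essential}, only essential faces occur. By Lemma \ref{raise}, and because $\{D=0\}$ is closed, every essential face with $D_\Delta\ne1$ occurs.

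By Gauss's lemma, $D$ is a non-zero element of $\zz[1/M]$ times a product of positive powers of the discriminants of the essential faces. Hence, for a prime $p\nmid M$, there are two possibilities. Either $p$ divides this constant, and no series in characteristic $p$ attains $\nu(P)$. Or else $\nu(P)$ is attained exactly when these discriminants are all non-zero.

Using two coprime values of $M$, we see that this dichotomy holds for every prime, and that the first case occurs for only finitely many. Let $N_P$ be their product. The last assertion of the theorem was proved in the previous subsection.\qed

\section{Proof of the converse in at most four variables}\label{low-proof}

\subsection{Faces in coordinate subspaces of codimension at most two}

\begin{prop}\label{codim-two}
Let $n$ be arbitrary, and let $f$ be supported in $P$ with $\mu(f)=\nu(P)$. Let $\Delta$ be an inner face of $P$, and suppose that $\Delta_0=\Delta\cap\rr^I$ is non-empty with $|I(\Delta_0)|\ge n-2$. Then $f_\Delta$ has no critical point in $(\kk^*)^I$.
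\end{prop}

\begin{proof}
Suppose that $\pi_I(q)$ is a critical point, where $q\in T$. Since $f_\Delta|_{\kk^I}=f_{\Delta_0}$, the point $q$ is critical for $f_{\Delta_0}$. Write $\Delta=P^w$, $I_0=I(\Delta_0)$ and $J=[n]\setminus I_0$.

\emph{Case 1: for each $j\in J$, the face $\Delta\cap\rr^{I_0\cup\{j\}}$ is larger than $\Delta_0$.} Since $\Delta$ is inner, this always holds when $|J|\le1$. In this case $I=I_0$. Put $v=w+\sum_{j\in J}e_j$, so that $P^v=\Delta_0$. For $j\in J$ we have $v\ge w(P)+1$ on $P\cap\{\alpha_j\ge1\}$, with equality exactly on $\Delta\cap(\rr^I+e_j)$. This set is non-empty by the assumption of this case. Hence $\partial_{i,v}f=(\partial_if_\Delta)|_{\kk^I}$ for all $i\in[n]$. These polynomials all vanish at $q$, contradicting \eqref{star}.

\emph{Case 2: after renumbering, $J=\{1,2\}$ and $\Delta\cap\rr^{I_0\cup\{1\}}=\Delta_0$.} For $s\in\rr^2$, let $w^s$ be $w$ with its first two entries replaced by $s$. Put
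\[
Q=\{s\in\rr^2: w^s\ge w(P)\text{ on }P\}.
\]
This is a rational polygon in $\rr^2_{>0}$ with recession cone $\rr^2_{\ge0}$. It is defined by one inequality for each vertex of $P$ outside $\rr^{I_0}$. Let its unbounded edges be $\{a_1\}\times[b_2,\infty)$ and $[b_1,\infty)\times\{a_2\}$.

The first edge comes from a vertex of $P$ with $\alpha_1>0=\alpha_2$. By the assumption of this case, that vertex is not in $\Delta$, so $w_1>a_1$. Also $w_2\ge a_2$, and $\Delta$ has a vertex with $\alpha_1>0$. The inequality of this last vertex fails at $(a_1,a_2)$. Thus $(a_1,a_2)\notin Q$, so $b_1>a_1$ and $b_2>a_2$.

Put $v=w^{(b_1,b_2)}$. The point $(b_1,b_2)$ is interior to $Q$, so $P^v=\Delta_0$. The face of $P$ selected by $w^{(a_1,b_2)}$ contains $\Delta_0$ and a vertex with $\alpha_1>0=\alpha_2$. It also contains a vertex with $\alpha_1,\alpha_2>0$, which comes from the bounded edge of $Q$ ending at $(a_1,b_2)$. By Lemma \ref{faces}(2), $F_1(v)$ is the slice of this face by $\alpha_1=1$. Hence the projection of $F_1(v)$ to $\rr^J$ is a non-trivial segment parallel to $e_2$. Symmetrically, $F_2(v)$ projects to a non-trivial segment parallel to $e_1$.

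Since $\Delta_0$ projects to a point, $F_1(v)$ and $F_2(v)$ are independent modulo $\Delta_0$. Apply Lemma \ref{raise}, with $r$ a common denominator of their vertices. It gives $\mu(f)>\nu(P)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{low-thm}}
For $n\le3$, choose $P\supseteq\supp(f)$ with $\nu(P)=\mu(f)$. We always have $|I(\Delta_0)|\ge1\ge n-2$, so Proposition \ref{codim-two} gives the result.

Let $n=4$. Deleting the terms $x_i^{pr}$ does not change $\mu(f)$ and cannot decrease $\nu(f)$. So it preserves the hypothesis, and we assume that there are no such terms. Example \ref{morse-example} shows that the polyhedron must now be chosen with care. For large $N$, let $P$ be generated by $\supp(f)$, the points $N(e_i+e_l)$ with $i\ne l$, and the points $N^2e_i$. By Remark \ref{nonconvenient}, $\mu(f)=\nu(P)$.

By Proposition \ref{codim-two}, it remains to consider an inner face $\Delta=P^w$ and a set $I$ such that $\Delta\cap\rr^I$ is a single vertex on the $i$-th axis. If $f$ is not identically zero on the $x_i$-axis, this vertex is the exponent of a term of $f$. Then $(\partial_if_\Delta)|_{\kk^I}$ is a non-zero multiple of a power of $x_i$, and we are done.

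Otherwise the vertex is $N^2e_i$. Since $\mu(f)<\infty$, the series $f$ contains a monomial $x_i^cx_j$ with $j\ne i$. We may assume $N>c+1$. Normalize $w_i=1$, so that $w(P)=N^2$. Then
\[
w_j\ge N^2-c,\qquad w_l\ge N-1>c\quad\text{for all }l\ne i.
\]
A lattice point $\alpha\in\Delta$ with $\alpha_j\ge1$ therefore satisfies $w(\alpha-e_j)\le c$, which forces $\alpha=e_j+(N^2-w_j)e_i$. Since $\Delta$ is inner, it has a vertex with $\alpha_j\ge1$, and this vertex must be that point. None of the added generators has a coordinate equal to $1$, so the vertex lies in $\supp(f)$. Hence $\partial_jf_\Delta$ is a non-zero multiple of a power of $x_i$, and it has no zero in $(\kk^*)^I$.\qed

\section{Counterexamples in five or more variables}\label{high-proof}

In this section we prove Theorem \ref{high-thm}.

\subsection{Construction}
The variables are $x=(x_1,x_2)$, $y$ and $z=(z_1,\dots,z_{n-3})$. Choose integers $b\ge2$, $c\ge3$ and $m>d:=bc$, all non-zero in $\kk$. Let $\phi(x)$ be a binary form of degree $d$, not divisible by $x_1$ or $x_2$, with three double roots and all other roots simple.

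Let $G(x,z)$ be weighted homogeneous of degree $d$, where each $x_i$ has weight $1$ and each $z_j$ has weight $b$, and suppose $G(x,0)=\phi(x)$. Let $H$ be a linear combination of the monomials $x^\alpha y^kz^\beta$ of degree $d$ with $k<(b-1)|\beta|$. Put
\[
g=G(x,y^{b-1}z),\qquad f=g+H+y^m .
\]

\begin{lemma}\label{generic}
For generic $G$ and $H$ the following hold.
\begin{enumerate}
\item Neither $G(x,z)$ nor $G(0,z)$ has a critical point other than the origin.
\item All critical points of $g+H$ lie on the $y$-axis.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d\ne0$ in $\kk$, Euler's identity shows that critical points are zeroes. Suppose that the monomials with free coefficients generate all $1$-jets at each point of an open subset $U$ of an affine space. A singular zero at a given point then imposes $\dim U+1$ independent conditions, so generically there is none on $U$.

(1) This argument applies to $G$ on $\{x_i=1,\ z_j\ne0\}$, using $z_j$ and its products with the coordinates. The polynomial $G(0,z)$ is a generic form of degree $c$, and the Fermat form shows that it has no non-zero critical point. Finally, at a critical point with $z=0$ and $x\neq0$, the point $x$ is a double root of $\phi$. The generic form $(\partial G/\partial z_1)(x,0)$ does not vanish there.

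(2) The same argument applies to $g+H$ on $\{z_j=1\}$, using the products of $z_j^{d-1}$ with the variables. At a critical point with $z=0$ and $x\ne0$, we may scale so that $x$ is one of three fixed double roots of $\phi$. At such a point, the derivatives of $g+H$ with respect to $z_1$ and $z_2$ are polynomials in $y$. Their constant terms are generic and independent, since they come from the terms $x^\alpha z_1$ and $x^\alpha z_2$ of $H$. So they have no common root. This is where $n\ge5$ is used.
\end{proof}

From now on we use only properties (1) and (2), together with the fact that the Newton polyhedron $P$ of $f$ is generated by the exponents of $x_i^d$, $z_j^d$, $(y^{b-1}z_j)^c$ and $y^m$. For $d/m\le\tau\le1$, let $\omega_\tau$ be the weight
\[
\omega_\tau(x_i)=1,\qquad\omega_\tau(y)=\tau,\qquad\omega_\tau(z_j)=b-(b-1)\tau .
\]
A monomial $x^\alpha y^kz^\beta$ of degree $d$ has weight $d+(1-\tau)((b-1)|\beta|-k)$. Hence $\omega_\tau(P)=d$. The corresponding face polynomial of $f$ is $g+H$ for $\tau=1$, it is $g$ for $d/m<\tau<1$, and it is $g+y^m$ for $\tau=d/m$.

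\subsection{The Milnor number equals the Newton number}
We verify \eqref{star} by means of Lemma \ref{compare}(1), with $R=P$. Fix a weight $v$ and $q\in T$. Let $v_y$ be the weight of $y$, and let $v_x$ and $v_z$ be the least weights of the $x_i$ and of the $z_j$.

If $v_y\ge\min(v_x,v_z)$, take $w=\min(v_x,v_z)\,\omega_1$. Then $\pi_I(q)$ is not on the $y$-axis, so it is not a critical point of $g+H$.

Otherwise put
\[
\rho=\min\Big\{v_x,\ \frac{v_z+(b-1)v_y}{b},\ \frac{mv_y}{d}\Big\},\qquad\tau=\frac{v_y}{\rho},\qquad w=\rho\,\omega_\tau .
\]
Then $d/m\le\tau<1$ and $w\le v$, and $y\ne0$ at $\pi_I(q)$. If $\pi_I(q)$ is not on the $y$-axis, then by Lemma \ref{generic}(1) some derivative of the face polynomial with respect to $x$ or $z$ is non-zero there. If it is on the $y$-axis, then $\rho=mv_y/d$. The face polynomial is then $g+y^m$, and its $y$-derivative at $\pi_I(q)$ is $my^{m-1}\ne0$. Thus $\mu(f)=\nu(P)$.

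The region below $P$ is the union of the simplex $\{|\alpha|\le d\}$ and the simplex spanned by the exponents of $x_i^d$, $(y^{b-1}z_j)^c$, $y^d$ and $y^m$. Therefore
\[
\mu(f)=\nu(f)=(d-1)^n+(m-d)(d-1)^2(c-1)^{n-3}.
\]

\subsection{No coordinates and no diagram make $f$ inner non-degenerate}
Fix a rational $\tau$ with $\max\{d/m,\ b/(b+1)\}<\tau<1$, and regard $\omega=\omega_\tau$ as a valuation on $\kk[[x,y,z]]$. Then $\omega(f)=d$, and the initial form of $f$ is $g$. Multiplying $f$ by a unit only rescales this form, and the argument below applies unchanged to the product. We say that a valuation is \emph{monomial} in given coordinates if the value of each series is the least value of its monomials. We need two observations.
\begin{enumerate}
\item[(A)] Let $\mmm$ be the maximal ideal. By the choice of $\tau$, every element of $\mmm^2$ has larger value than every variable. So $\omega$ is monomial in coordinates $\xi_1,\dots,\xi_n$ if and only if their linear parts form a basis of $\mmm/\mmm^2$ adapted to the filtration given by $\omega$. In such coordinates, the initial form of $f$ is obtained from $g$ by separate linear changes of $x$, of $y$ and of $z$.
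\item[(B)] After any such change, $g$ has degree at least two in every variable. Indeed, $\phi$ has degree at least $d-2$ in each $x_i$, because it has no triple root. The part $y^{(b-1)c}G(0,z)$ has degree at least $3$ in $y$. It has degree at least $c-1\ge2$ in each $z_j$, since otherwise $G(0,z)$ would be critical along the $z_j$-axis.
\end{enumerate}

Suppose that $f$, written in formal coordinates $u_1,\dots,u_n$, is inner Newton non-degenerate with respect to a $C$-polyhedron $R$. Put $v_i=\omega(u_i)$. Substitute for each of the variables $x,y,z$ a generic constant times $t$ raised to its $\omega$-weight. Along this curve $u_i=q_it^{v_i}+\cdots$ for some $q\in T$, and every series $h$ has order at least $\omega(h)$.

Lemma \ref{compare}, applied in the coordinates $u$, gives a weight $w\le v$ with $\Delta=R^w$ inner, and an index $i$ such that $\partial f/\partial u_i$ has order exactly $w(R)-w_i$ along the curve. Hence
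\begin{equation}\label{upper}
\omega(\partial f/\partial u_i)\le w(R)-w_i .
\end{equation}

Regard $w$ as a valuation which is monomial in $u$. Then $w\le\omega$ on all series. The linear span of $u_1,\dots,u_n$ carries two filtrations, given by $w$ and by $\omega$. Choose a basis $\xi_1,\dots,\xi_n$ adapted to both. By (A), both valuations are monomial in $\xi$. Let
\[
\epsilon=\max_k\big(\omega(\xi_k)-w(\xi_k)\big)\ge0 .
\]
The operator $\partial/\partial u_i$ is a linear combination of those $\partial/\partial\xi_k$ for which $u_i$ occurs in $\xi_k$. For these $k$ we have $w(\xi_k)\le w_i$, and so $\omega(\xi_k)\le w_i+\epsilon$. Therefore $\omega(\partial f/\partial u_i)\ge d-w_i-\epsilon$. Together with \eqref{upper}, this gives $w(R)\ge d-\epsilon$.

On the other hand, choose $k$ at which the maximum $\epsilon$ is attained. By (A) and (B), $f$ has a monomial in $\xi$ of $\omega$-value $d$ which is divisible by $\xi_k^2$. Thus
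\[
d-\epsilon\le w(R)\le w(f)\le d-2\epsilon .
\]
It follows that $\epsilon=0$, that $w=\omega$, and that $w(R)=d$.

So $\omega$ is monomial in $u$. By (A), $f_\Delta$ is obtained from $g$ by separate linear changes of $x$, $y$ and $z$. Let $I$ consist of the two indices of weight $1$. The restriction of $f_\Delta$ to $\kk^I$ is a binary form with three double roots, and in particular $\Delta\cap\rr^I\ne\emptyset$. At least one of these roots lies in $(\kk^*)^I$. It is a critical point of $f_\Delta$, because every term of $g-\phi$ is divisible by some $yz_j$. This contradicts inner Newton non-degeneracy.

If instead $f$ is Newton non-degenerate in the coordinates $u$, then \eqref{upper} holds with $w=v$ and with $w(f)$ in place of $w(R)$. The same argument shows that the binary form above is a face polynomial of $f$. It has a critical point in $T$, which is again a contradiction. This proves Theorem \ref{high-thm}.\qed

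\subsection{Verification of Example \ref{main-example}}
Here $b=2$, $c=3$, $m=7$, and
\[
G=(x_1^3+x_2^3)^2+x_1^4z_2+z_1^3+z_2^3,\qquad H=x_1^5z_1+z_1^6+\lambda z_2^6 .
\]
We check the two properties in Lemma \ref{generic}. At a critical point of $G$ or of $g+H$ we have $x_2^2(x_1^3+x_2^3)=0$. So $\partial\phi/\partial x_1=6\delta x_1^5$ with $\delta\in\{0,1\}$, and $x_1=0$ implies $x_2=0$.

For $G$, the remaining equations are
\[
z_1=0,\qquad x_1^4+3z_2^2=0,\qquad x_1^3(6\delta x_1^2+4z_2)=0 .
\]
They force $x_1=z_2=0$, because $4+27\delta\ne0$. The claim about $G(0,z)=z_1^3+z_2^3$ is clear.

For all but finitely many $\lambda$, Bertini's theorem shows that the critical points of $g+H$ satisfy $z_2=0$. The $z_2$-derivative then gives $x_1^4y=0$. If $x_1\ne0$, then $y=0$ and $6\delta x_1+5z_1=x_1^5+6z_1^5=0$, which is impossible. So $x=0$. Finally, $y^2z_1^3=3y^3z_1^2+6z_1^5=0$ gives $z_1=0$.

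\appendix

\section{The exceptional locus has pure codimension one}\label{appendix}

\begin{lemma}\label{purity}
Let $M$ be an integer which exceeds $|\alpha|$ on the diagram of $P$. Let $\Lambda=\zz[1/M][a_\alpha]$, where $\alpha$ runs over the lattice points of the diagram. There is a non-zero $D\in\Lambda$ with the following property. If $M\ne0$ in $\kk$ and $f$ is supported in $P$, then $\mu(f)=\nu(P)$ if and only if $D$ does not vanish at the coefficients of $f$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(P)\ge1$. By Theorem \ref{principal-thm}, it suffices to consider specializations of
\[
F=\sum a_\alpha x^\alpha+\sum x_i^M .
\]
Since $\partial_iF$ is $Mx_i^{M-1}$ plus terms of lower degree, $\mathcal B=\Lambda[x]/(\partial_1F,\dots,\partial_nF)$ is a free $\Lambda$-module of finite rank. For a prime ideal $s$ of $\Lambda$, let $\mu(s)$ be the dimension of the local algebra at the origin of the fibre of $\mathcal B$ over $s$. By Theorems \ref{kush} and \ref{principal-thm}, this dimension is $\nu$ for the generic fibre. Let $\varepsilon$ be the idempotent of the generic fibre which corresponds to the origin. We claim that $\mu(s)=\nu$ if and only if $\varepsilon\in\mathcal B_s:=\mathcal B\otimes_\Lambda\Lambda_s$.

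Suppose $\mu(s)=\nu$, and put $\mathfrak a=(x_1,\dots,x_n)^\nu\mathcal B_s$. The generic and special fibres of both $\mathcal B_s/\mathfrak a$ and $\mathcal B_s/\mathfrak a^2$ have dimension $\nu$. So both modules are free of rank $\nu$ over the local domain $\Lambda_s$, and hence $\mathfrak a=\mathfrak a^2$. Thus $\mathfrak a$ is generated by an idempotent, which must be $1-\varepsilon$.

Conversely, suppose $\varepsilon\in\mathcal B_s$. Then $\varepsilon\mathcal B_s$ is free of rank $\nu$ and is annihilated by $(x_1,\dots,x_n)^\nu$. Its special fibre is a non-zero direct factor of the fibre of $\mathcal B$, supported at the origin. So it is the whole local algebra there, and $\mu(s)=\nu$.

Since $\Lambda$ is a unique factorization domain, we may take $D$ to be the least common denominator of the coordinates of $\varepsilon$ in a basis of $\mathcal B$.
\end{proof}

\end{document}
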